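\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Stable maps and chainmail links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Nbd}{\operatorname{Nbd}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\vtet}{v_{\mathrm{tet}}}

\begin{document}

\begin{abstract}
For every $n$, we characterize the hyperbolic links in the $3$-sphere that admit a stable map into the plane with $n$ singular fibers of type $\II^3$ and none of type $\II^2$. Their exteriors are the Dehn fillings of explicit link exteriors indexed by planar graphs with $n$ edges. The case $n=1$ is due to Furutani and Koda. We also show that every link in a closed orientable $3$-manifold admits such a map, with $n$ at most quadratic in the Gromov norm, and that the exponent $2$ is optimal already for knots in the $3$-sphere.
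\end{abstract}

\maketitle

\begin{small}
\hspace{2em}\textbf{2020 Mathematics Subject Classification}: 57R45; 57K10, 57K32
\end{small}

\section*{Introduction}

Consider a stable map $f$ of a closed orientable $3$-manifold $M$ into $\R^2$. Cusps can be removed by a homotopy \cite{Lev65}, and all stable maps in this paper are assumed to have none. Finitely many components of fibers of $f$ contain two singular points. Each of them is either a chain of three circles (type $\II^2$) or a pair of circles meeting in two points (type $\II^3$). We write $\II^2(f)$ and $\II^3(f)$ for the sets of these singular fibers. If a link $L\subset M$ consists of definite fold points, then $f$ is called a stable map of $(M,L)$.

In \cite{Sae96} Saeki proved that both types can be avoided exactly when the exterior $E(L)$ is a graph manifold. Costantino--Thurston \cite{CT08} and Gromov \cite{Gro09} bounded the number of these fibers from below by a multiple of the Gromov norm. In \cite{IK17} Ishikawa--Koda showed that type $\II^3$ can always be avoided, and they determined the hyperbolic links in $S^3$ having a stable map with $(|\II^2(f)|,|\II^3(f)|)=(1,0)$. In \cite{FK21} Furutani--Koda settled the case $(0,1)$: a hyperbolic link in $S^3$ has such a map if and only if its exterior is a Dehn filling of the exterior of one of four links. Later, Ichihara--Kato \cite{IcK24} constructed stable maps without fibers of type $\II^2$ for a class of two-bridge links. See Kato \cite{Kat25,Kat26} for further constructions without fibers of type $\II^3$.

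We extend the theorem of Furutani--Koda from $(0,1)$ to $(0,n)$ for all $n$. Let $\Gamma\subset S^2$ be a connected graph, possibly with loops and multiple edges, with a sign on each edge. Draw a circle around each vertex and push a finger of it along each half-edge. At the midpoint of each edge, hook the two fingers by a clasp whose handedness is the sign of the edge. The result is the \emph{chainmail link} $K_\Gamma$ of Polyak, see \cite{MP94,Ago23}.

Choose a point, the \emph{center}, in each face of $\Gamma$. Choose also a vertex $v$, and let $D$ be the complement in $S^2$ of a very small open disk around $v$. Write $S^3=(D\times S^1)\cup W$, where $W$ is a solid torus with meridians $\{x\}\times S^1$, $x\in\partial D$, and place $K_\Gamma$ near $D\times\{1\}$. We define $L(\Gamma)\subset S^3$ to be the union of
\begin{itemize}
\item the link $K_\Gamma$;
\item the core of $W$; and
\item the circles $\{x\}\times S^1$, where $x$ is a center or a vertex other than $v$.
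\end{itemize}
We allow one corner of a face at $v$ to be \emph{marked}. The circle over the center of that face bounds a disk, formed by the circles over an arc running into the corner and a meridian disk of $W$. Exactly two strands pass through this disk, and in the marked case we give them a half twist.

\begin{theorem}\label{thm:main}
Let $L$ be a hyperbolic link in $S^3$ and let $n\geq1$. The following are equivalent.
\begin{enumerate}
\item There is a stable map $f:(S^3,L)\to\R^2$ with $\II^2(f)=\emptyset$ and $|\II^3(f)|=n$.
\item $E(L)$ is diffeomorphic to a Dehn filling of $E(L(\Gamma))$ for a connected signed graph $\Gamma\subset S^2$ with $n$ edges and at most one marked corner.
\end{enumerate}
\end{theorem}

Here and below, a Dehn filling may leave some or all boundary tori unfilled. Each $L(\Gamma)$ is hyperbolic of volume $10n\vtet$, where $\vtet$ is the volume of the regular ideal tetrahedron. Since filling a cusp decreases volume, no diffeomorphism type can be dropped from the list. For $n=1$ the graph is a segment or a loop, marked or not, and changing the sign only reverses the orientation of the exterior. So we recover the four exteriors of \cite{FK21}, without the computer calculation used there. In Theorem~\ref{thm:general} we remove the assumptions that $L$ is hyperbolic and that $M=S^3$.

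Let $\nu(L)$ be the least $|\II^3(f)|$ among stable maps of $(M,L)$ with $\II^2(f)=\emptyset$. Our second theorem shows that such maps always exist, and it finds the worst-case order of growth of $\nu$. We write $\|\cdot\|$ for the Gromov norm and $\cross$ for the crossing number.

\begin{theorem}\label{thm:growth}
There is a constant $C>0$ with the following properties.
\begin{enumerate}
\item Every link $L$ in a closed orientable $3$-manifold $M$ admits a stable map without singular fibers of type $\II^2$, and
\[ \tfrac1{10}\|E(L)\|\leq\nu(L)\leq C\|E(L)\|^2 .\]
If $M=S^3$, then also $\nu(L)\leq6\cross(L)$.
\item There are hyperbolic knots $K_k\subset S^3$ with volumes $V_k\to\infty$ such that $\nu(K_k)\geq V_k^2/C$, while $(S^3,K_k)$ has a stable map $f_k$ with $\II^3(f_k)=\emptyset$ and $|\II^2(f_k)|\leq V_k/7$.
\end{enumerate}
\end{theorem}

The lower bound in (1) is that of \cite{CT08}, and every $L(\Gamma)$ attains it. By \cite{IK17}, each fiber of type $\II^3$ can be traded for two of type $\II^2$. Theorem~\ref{thm:growth} shows that the opposite trade is always possible, but that its cost is quadratic in the worst case.

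As in \cite{CT08,IK17,FK21}, we cut the manifold into blocks, one for each singular fiber. The new observation is that blocks of type $\II^3$ are always arranged along a closed surface, and that homology forces this surface to be a sphere. The quadratic lower bound combines this planarity with a theorem of Lackenby \cite{Lac10} and with knots whose complements are expanders. In the Appendix we construct such knots together with their stable maps.

\section{Preliminaries}\label{sec:prelim}

We work in the smooth category, and diffeomorphisms may reverse orientation. We write $\Nbd$ for a regular neighborhood. Links may be empty. The letter $Y$ denotes a compact connected orientable $3$-manifold whose boundary is a possibly empty union of tori. We call $Y$ \emph{hyperbolic} if its interior has a complete hyperbolic metric of finite volume. We call $Y$ a \emph{graph manifold} if it can be cut along tori into products of $S^1$ with compact subsurfaces of $\R^2$. Graph manifolds include the orientable Seifert manifolds, are closed under connected sum and Dehn filling, and are never hyperbolic.

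\subsection{Stable maps}\label{subsec:stable}

A singular point of a map into $\R^2$ is a \emph{definite} or \emph{indefinite fold point} if the map is locally $(u,x,y)\mapsto(u,x^2+y^2)$ or $(u,x^2-y^2)$, respectively. We call a map of a torus $T$ into $\R^2$ \emph{circular} if it equals $\gamma\circ p$, where $p:T\to S^1$ is a fibration with connected fibers and $\gamma$ is an immersion.

\begin{definition}
A map $f:Y\to\R^2$ is \emph{admissible} if its singular points are interior fold points, its restriction to the singular set has only normal crossings, and its restriction to each boundary torus is circular.
\end{definition}

For closed $Y$ these are exactly the stable maps without cusps. We recall their structure from \cite{KLP84,Lev85,Sae04}. Let $q_f:Y\to Q_f$ be the Stein factorization, which collapses each component of each fiber to a point. The image in $Q_f$ of the indefinite fold points is a disjoint union of circles and connected $4$-valent graphs, whose vertices are the fibers of types $\II^2$ and $\II^3$. Any two fibers of the same type have equivalent neighborhoods.

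If $G$ is one of these $4$-valent graphs, we call $q_f^{-1}(\Nbd(G))$ a \emph{singular piece} of $f$. Its boundary consists of tori. The rest of $Y$ is a union along tori of solid tori, circle bundles over surfaces, and pair of pants bundles over circles. Thus $Y$ is cut along tori into singular pieces and graph manifolds.

Our model of a pair of pants is
\[ \Pi=\{w\in\C \mid 1/2\leq|w^2-1|\leq2\},\qquad \eta(w)=1/|w^2-1| .\]
The Morse function $\eta$ has one critical point, a saddle. We call the outer boundary circle the \emph{waist} and the other two the \emph{legs}. A diffeomorphism of $\Pi$ is determined up to isotopy by its effect on the orientation and on the set of boundary circles \cite{FM12}. Hence every diffeomorphism preserving the waist is isotopic to one of the four symmetries $w\mapsto\pm w,\pm\bar w$ of $\eta$.

\subsection{Gluing along tori}

Statements of the following kind go back to \cite{Sae96,IK17}. We include a proof because we must count the two types separately.

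\begin{proposition}\label{prop:glue}
Suppose that $Y$ is cut along tori into pieces $Y_i$ with admissible maps $f_i$. Then $Y$ has an admissible map $f$ with $|\II^j(f)|=\sum_i|\II^j(f_i)|$ for $j=2,3$, whose definite fold set contains those of the $f_i$.
\end{proposition}

\begin{proof}
Call two circular maps of $T$ \emph{equivalent} if they are the two ends of a map $T\times[0,1]\to\R^2$ whose singular points are interior fold points, at most one on each component of each fiber.

\emph{Step 1.} Suppose that two pieces have the same boundary map $\gamma\circ p$ along $T$. Extend $\gamma=\hat\gamma(\cdot,0)$ to an immersion $\hat\gamma$ of $S^1\times[-1,1]$. In suitable collars, each of the two maps is $(x,s)\mapsto\hat\gamma(p(x),\pm s)$, $s\geq0$. If the signs differ, the maps glue smoothly. Otherwise we may assume that both signs are $+$. Take a Morse function $\lambda:A\to[-1,0]$ on an annulus with $\lambda^{-1}(0)=\partial A$, one saddle and one minimum. Insert $S^1\times A\cong T\times[0,1]$ between the pieces, with the map $(\theta,y)\mapsto\hat\gamma(\theta,\lambda(y))$. Now the maps glue smoothly. In particular our relation is an equivalence relation.

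\emph{Step 2.} The \emph{type} of $\gamma\circ p$ is the pair $\pm(\xi,r)$, where $\xi=[p]\in H^1(T;\Z)$ and $r$ is the rotation number of $\gamma$. We show that maps of the same type are equivalent. Put $\gamma_1=\hat\gamma(\cdot,1)$. If $[p']=[p]$, then $p'=p\circ\psi_1$ for an isotopy $\psi_s$ of $T$. The maps $\hat\gamma(p(\psi_s(x)),s)$ and $\hat\gamma(p'(x),s)$ show that $\gamma\circ p$ and $\gamma\circ p'$ are both equivalent to $\gamma_1\circ p'$. If $\gamma'$ is $C^1$-close to $\gamma$, a perturbation of $\hat\gamma$ shows that $\gamma'\circ p$ is equivalent to $\gamma_1\circ p$, and so to $\gamma\circ p$. The Whitney--Graustein theorem completes this step.

\emph{Step 3.} For $k=1,2$, let $X_k$ be the exterior of the closed $2$-braid with $k$ half twists. It is the union of the mapping torus of $w\mapsto(-1)^kw$ on $\Pi$ and a solid torus $D^2\times S^1$, in which the waists are the circles $\{x\}\times S^1$, $x\in\partial D^2$. Map the first part by $(w,\theta)\mapsto\eta(w)e^{i\theta}$, and project the second onto the disk of radius $1/2$. The fibers on $\partial X_k$ are meridians of the closed braid.

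Since $X_2\cong T\times[0,1]$ is the Hopf link exterior, any two classes forming a basis of $H^1(T;\Z)$ occur in equivalent types. The manifold $X_1$ is a solid torus whose boundary map has longitudinal fibers and rotation number $\pm2$.

\emph{Step 4.} Given $r$, immerse $\Pi$ in $\R^2$ so that its oriented boundary circles have rotation numbers $r$, $-2$ and $1-r$. This is done by thickening a spine with suitable kinks in its two loops. Project $\Pi\times S^1$ onto this immersed surface, and attach $X_1$ to the second boundary torus, matching the fibers, by Steps 1 and 2. The result is $T\times[0,1]$ with ends of types $(\xi,r)$ and $(-\xi,1-r)=-(\xi,r-1)$. So the equivalence class does not depend on $r$. Any two primitive classes are joined by a sequence in which consecutive terms form a basis. By Step 3, all circular maps of $T$ are therefore equivalent.

We can now glue the $f_i$ after inserting collars along the cutting tori. A small perturbation makes all crossings normal. It does not change the numbers of fibers of types $\II^2$ and $\II^3$, because the map is already stable near each component of each fiber. Finally, a small isotopy restores the position of the definite folds.
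\end{proof}

Projections to subsurfaces of $\R^2$ are admissible, so every graph manifold has an admissible map with no fibers of type $\II^2$ or $\II^3$. A stable map of $(M,L)$ restricts to an admissible map of $E(L)$. Conversely, attaching copies of $D^2\times S^1$ with the map $(x,\theta)\mapsto(1+|x|^2)e^{i\theta}$ turns an admissible map of $E(L)$ into a stable map of $(M,L)$, with the same numbers of fibers of both types.

Let $\nu(Y)\leq\infty$ be the least $|\II^3(f)|$ among admissible maps of $Y$ with $\II^2(f)=\emptyset$. Then $\nu(L)=\nu(E(L))$.

\begin{corollary}\label{cor:sub}
The invariant $\nu$ vanishes on graph manifolds, does not increase under Dehn filling, and is subadditive under gluing along tori and under connected sum.
\end{corollary}

\begin{proof}
Only the last assertion needs comment. Removing a fibered neighborhood of a regular fiber component leaves a map admissible. Do this in both summands, and join them by the graph manifold $(D^2\times S^1)\#(D^2\times S^1)$.
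\end{proof}

\subsection{Surgery diagrams}

Let $s(Y)$ be the least crossing number of a link $L'\subset S^3$ such that $Y$ is a Dehn filling of $E(L')$. For hyperbolic $Y$, the \emph{Cheeger constant} $h(Y)$ is the infimum of $\operatorname{area}(\partial A)/\min\{\vol A,\vol(\Int Y-A)\}$ over smooth domains $A\subset\Int Y$.

\begin{theorem}[Costantino--Thurston {\cite[Theorem 5.6]{CT08}}]\label{thm:CT}
There is a constant $C_1$ such that $s(Y)\leq C_1\vol(Y)^2$ for every hyperbolic $Y$.
\end{theorem}

\begin{theorem}[Lackenby {\cite[Theorem 1.1]{Lac10}}]\label{thm:Lac}
Every hyperbolic $Y$ satisfies $h(Y)\vol(Y)\leq4\pi(24\sqrt2+16\sqrt3)\sqrt{s(Y)}$.
\end{theorem}

\section{Relationship between singular pieces and decorated graphs}\label{sec:graphs}

Let $S$ be a four-holed sphere, and let $\alpha,\beta\subset S$ be simple closed curves with geometric intersection number $4$. We call $S\times[0,1]$ a \emph{block}. Its boundary contains six disjoint annuli: the four components of $\partial S\times[0,1]$, called \emph{leg annuli}, and neighborhoods of $\alpha\times\{0\}$ and $\beta\times\{1\}$, called \emph{waist annuli}. The rest of the boundary consists of four pairs of pants, each with one waist and two legs.

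A neighborhood of a fiber of type $\II^3$ is a block. To see this, consider
\[ \mu:S^2\times\R\to\R^2,\qquad \mu(x,y,z,t)=(t,\,xy+tz), \]
and put $Q=[-\frac1{10},\frac1{10}]\times[-\frac14,\frac14]$ and $B=\mu^{-1}(Q)$. The singular points in $B$ are the indefinite fold points $(0,0,\pm1,t)$, with values $(t,\pm t)$. The fiber over the origin is $\{xy=0\}$, which is of type $\II^3$. The coordinate $t$ makes $B$ a product with fiber $S=\{|xy|\leq1/4\}$, by a trivialization that is the identity on $\{|xy|\leq1/10\}$. The fibers over $(\mp\frac1{10},0)$ are the curves $\alpha=\{10xy=z\}$ and $\beta=\{10xy=-z\}$. They meet in four points and bound no bigon in $S$, so their intersection number is $4$.

We regard $Q$ as an octagon. Its two horizontal sides lie under the leg annuli, and two short segments around $(\pm\frac1{10},0)$ lie under the waist annuli. Over each of the remaining four sides, $\mu$ is equivalent to $\eta:\Pi\to[1/2,2]$.

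\begin{lemma}\label{lem:block}
In any block, $\alpha$ and $\beta$ divide the circles of $\partial S$ into the same two pairs. Given two blocks, every bijection of these circles that respects the division into pairs is induced by a diffeomorphism $(S,\alpha,\beta)\to(S',\alpha',\beta')$, up to isotopy of the curves.
\end{lemma}

\begin{proof}
Essential curves in $S$ correspond to slopes, and the intersection number is twice the absolute value of the determinant \cite{FM12}. The group $SL_2(\Z)$ takes any ordered pair of slopes of determinant $\pm2$ to $(1/0,1/2)$. So every triple is diffeomorphic to the model above. In the model, the symmetries $(x,y,z)\mapsto(y,x,z)$ and $(x,y,z)\mapsto(-x,y,-z)$ preserve both $\alpha$ and $\beta$. They generate all eight permutations respecting the pairs.
\end{proof}

\begin{definition}
A \emph{decorated graph} is a connected graph $\Gamma$ with at least one edge, cellularly embedded in a closed oriented surface $\Sigma$, together with a sign on each edge and at most one marked corner at each vertex. If $\Sigma$ has genus $g$ and $\Lambda$ is the set of vertices having a marked corner, we put
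\[ b(\Gamma)=\dim H_1(\Sigma-\Lambda;\Z/2)=2g+\max\{|\Lambda|-1,\,0\}. \]
\end{definition}

Let $\Sigma_0$ be $\Sigma$ minus very small open disks around the vertices and the centers of the faces. Each corner gives a \emph{corner arc} in $\Sigma_0$, running from its vertex to the center of its face. These arcs cut $\Sigma_0$ into octagons $Q_e$, one for each edge $e$.

Form the chainmail link $K_\Gamma$ near $\Sigma_0\times\{1\}$, and take its exterior in $\Sigma_0\times S^1$. The diagram of $K_\Gamma$ crosses each corner arc once, so the part of the exterior over that arc is a pair of pants. Its waist is the circle at the center. Its legs are the circle at the vertex and a meridian of $K_\Gamma$. At each marked corner, cut along this pair of pants and reglue by a half twist exchanging the legs. We denote the resulting manifold by $N(\Gamma)$.

The equality $b(\Gamma)=0$ means that $\Sigma=S^2$ and that at most one corner is marked. In this case
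\begin{equation}\label{eq:link}
N(\Gamma)\cong E(L(\Gamma)).
\end{equation}
This is immediate if no corner is marked. Otherwise the marked pair of pants is the twice-punctured disk of the Introduction, and regluing it adds a half twist to the link, as in Adams \cite{Ada85}.

The part $B_e$ of $N(\Gamma)$ over $Q_e$ is a block. Indeed, $Q_e\times S^1$ is the product of an annulus with an interval running from one center to the other, and $K_\Gamma$ is a $2$-braid in it with one full twist. Straightening the braid gives $S\times[0,1]$ with waists $\alpha$ and $\tau_\delta^{\pm1}(\alpha)$. Here $\tau_\delta$ is the Dehn twist along the curve $\delta$ enclosing the two strands. Since $\alpha$ and $\delta$ have intersection number $2$, the waists have intersection number $2^2=4$.

\begin{proposition}\label{prop:pieces}
\mbox{}
\begin{enumerate}
\item A singular piece with $n$ fibers of type $\II^3$ and none of type $\II^2$ is diffeomorphic to $N(\Gamma)$ for a decorated graph $\Gamma$ with $n$ edges.
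\item If $\Gamma$ has $n$ edges, then $N(\Gamma)$ has an admissible map with $n$ fibers of type $\II^3$ and none of type $\II^2$.
\item If $N(\Gamma_1),\dots,N(\Gamma_k)$ are disjointly embedded in a closed $3$-manifold $M$, then $\sum_ib(\Gamma_i)\leq\dim H_1(M;\Z/2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $N=q_f^{-1}(\Nbd(G))$. The graph $G$ is immersed in $\R^2$. Thickening this immersion gives an oriented surface $\Sigma_0$ with spine $G$, immersed in $\R^2$, and $f|_N$ factors through a map $\rho:N\to\Sigma_0$. Cut $\Sigma_0$ along one arc across each edge of $G$. We obtain $n$ octagons, over each of which $\rho$ is modeled on $\mu:B\to Q$.

Along a boundary circle of $\Sigma_0$ the fibers of $\rho$ have a constant number of components, one or two, and these numbers alternate around each octagon. Cap off all boundary circles by disks to get $\Sigma$. Put a center in each disk of the first kind and a vertex in each disk of the second kind. Join the vertices by one edge across each octagon. This defines $\Gamma\subset\Sigma$, and the cutting arcs are its corner arcs.

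Over the circle around a vertex, the fiber components form a double covering. If it is trivial, label its sheets $1$ and $2$. If it is not, mark one corner at that vertex, and label the two sheets over the circle cut at that corner. In $N(\Gamma)$, label the leg annuli along $K_\Gamma$ by $1$ and the others by $2$.

Orient $N$. By Lemma~\ref{lem:block}, for either sign of $e$ there is a diffeomorphism $\rho^{-1}(Q_e)\to B_e$ that respects the sides of $Q_e$ and the labels. The reflection of $S^1$ exchanges the two signs, respects the sides and the labels, and reverses orientation. So we can choose the sign of each $e$ to make this diffeomorphism orientation-preserving.

Now $N$ and $N(\Gamma)$ are assembled from the same oriented blocks. At each corner arc the two gluing maps reverse the boundary orientations and preserve the waist. Both exchange the labels exactly when the corner is marked. Hence they are isotopic, and $N\cong N(\Gamma)$.

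(2) Use Lemma~\ref{lem:block} to give each $B_e$ a map onto $Q_e$ modeled on $\mu$. Near each of its pairs of pants this map is equivalent to $\eta\times\mathrm{id}$. The gluing maps preserve waists, so they are isotopic to symmetries of $\eta$. The maps therefore fit together into a map $\rho:N(\Gamma)\to\Sigma_0$. Compose $\rho$ with a generic immersion of $\Sigma_0$ in $\R^2$.

(3) We use coefficients in $\Z/2$. The map $\rho$ of (2) is onto on $H_1$, since the blocks are connected and are glued in the same pattern as the octagons. It sends $H_1(\partial N(\Gamma))$ into the span of the circles around the centers and the unmarked vertices, because the torus at a marked vertex winds twice around that vertex. The quotient of $H_1(\Sigma_0)$ by this span is $H_1(\Sigma-\Lambda)$.

So for $N=\bigsqcup_iN(\Gamma_i)$, the cokernel of $H_1(\partial N)\to H_1(N)$ has dimension at least $\sum_ib(\Gamma_i)$. This cokernel is the image of
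\[ H_1(N)\to H_1(N,\partial N)\cong H_1(M,M-\Int N), \]
and this map factors through $H_1(M)$.
\end{proof}

By \cite[proof of Theorem 3.38]{CT08} and \cite[Appendix]{FK21}, the block $B$ minus its six annuli is a union of ten regular ideal tetrahedra, with totally geodesic boundary. Every diffeomorphism between hyperbolic thrice-punctured spheres is isotopic to an isometry. Hence $N(\Gamma)$ is hyperbolic, and
\begin{equation}\label{eq:vol}
\vol N(\Gamma)=10n\vtet\qquad\text{if $\Gamma$ has $n$ edges.}
\end{equation}

\section{The main theorem}\label{sec:main}

By \eqref{eq:link}, Theorem~\ref{thm:main} is the case $M=S^3$ of part (2) of the following theorem.

\begin{theorem}\label{thm:general}
Let $L$ be a link in a closed orientable $3$-manifold $M$, let $n\geq1$, and put $d=\dim H_1(M;\Z/2)$.
\begin{enumerate}
\item There is a stable map $f:(M,L)\to\R^2$ with $\II^2(f)=\emptyset$ and $|\II^3(f)|=n$ if and only if $E(L)$ can be cut along tori into graph manifolds and manifolds $N(\Gamma_1),\dots,N(\Gamma_k)$, where the $\Gamma_i$ have $n$ edges in total and $\sum_ib(\Gamma_i)\leq d$.
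\item If $E(L)$ is hyperbolic, such a map exists if and only if $E(L)$ is diffeomorphic to a Dehn filling of $N(\Gamma)$ for a decorated graph $\Gamma$ with $n$ edges and $b(\Gamma)\leq d$.
\end{enumerate}
\end{theorem}

We begin with the ``only if'' parts. Cut $E(L)$ into the singular pieces of $f$ and graph manifolds, as in Section~\ref{subsec:stable}. Then Proposition~\ref{prop:pieces} (1) and (3) give the decomposition in (1). To deduce (2) we need two claims.

\begin{claim}\label{claim:filling}
If a hyperbolic manifold $Y$ is cut along disjoint tori, then $Y$ is diffeomorphic to a Dehn filling of one of the pieces.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:filling}]
We use induction on the number of tori. Let $T$ be one of them. If $T$ is incompressible, it is boundary-parallel. We then discard the collar that it cuts off and apply the induction hypothesis.

Otherwise let $\Delta$ be a compressing disk. Compression turns $T$ into a sphere, which bounds a ball. In particular $T$ separates, say $Y=Z\cup_TZ'$ with $\Delta\subset Z$. The ball is either $Z$ cut along $\Delta$, or $Z'\cup\Nbd(\Delta)$. In the first case $Z$ is a solid torus. In the second case, replace $Z'$ by a solid torus having $\partial\Delta$ as a longitude. This replaces a ball by a ball, so it does not change $Y$.

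In both cases $Y$ is diffeomorphic to a Dehn filling along $T$ of one side of $T$. Absorb the filling solid torus into the adjacent piece, and apply the induction hypothesis.
\end{proof}

\begin{claim}\label{claim:edge}
For every decorated graph $\Gamma$ there is a decorated graph $\Gamma'$ with one more edge such that $b(\Gamma')=b(\Gamma)$ and $N(\Gamma)$ is a Dehn filling of $N(\Gamma')$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:edge}]
Join a vertex of $\Gamma$ to a new unmarked vertex $w$ by a short edge missing the corner arcs of $\Gamma$, and keep the same marked corner arcs. Fill the circle $\{w\}\times S^1$ and the chainmail component around $w$ back in trivially. The finger along the new edge can then be retracted, and we obtain $N(\Gamma)$.
\end{proof}

Suppose that $E(L)$ is hyperbolic. It is not a Dehn filling of a graph manifold, so by Claim~\ref{claim:filling} it is a Dehn filling of some $N(\Gamma_i)$. The graph $\Gamma_i$ has at most $n$ edges and $b(\Gamma_i)\leq d$. By Claim~\ref{claim:edge} we can raise the number of edges to $n$.

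We turn to the ``if'' parts. In both (1) and (2), $E(L)$ is a union along tori of graph manifolds and manifolds $N(\Gamma_i)$ with $n$ edges in total. Propositions~\ref{prop:pieces} (2) and~\ref{prop:glue} give an admissible map of $E(L)$ with $n$ fibers of type $\II^3$ and none of type $\II^2$. As noted after Proposition~\ref{prop:glue}, this yields the required stable map of $(M,L)$. Theorems~\ref{thm:general} and~\ref{thm:main} are proved.

\section{The number of singular fibers}\label{sec:growth}

The following proposition is the main step towards the upper bounds in Theorem~\ref{thm:growth}.

\begin{proposition}\label{prop:crossing}
If an $m$-component link $L\subset S^3$ has a diagram with $c$ crossings, then $\nu(L)\leq4c+2m$. Moreover $\nu(L)\leq6\cross(L)$.
\end{proposition}

\begin{proof}
A component without crossings contributes a solid torus summand to $E(L)$. By Corollary~\ref{cor:sub} we may delete it. Then every component passes through crossings at least twice, so $m\leq c$, and it is enough to prove the first inequality.

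Write $S^3=(D\times S^1)\cup W$ as before, with $L$ near $D\times\{1\}$ and the diagram in $D$. Number the components $L_1,\dots,L_m$ and choose disjoint arcs $\kappa_2,\dots,\kappa_m$ in the regions of the diagram, so that $\kappa_k$ joins $L_k$ to some $L_j$ with $j<k$. The graph $\Theta=L\cup\bigcup_k\kappa_k$ has connected projection. Let $R\subset D$ be a regular neighborhood of this projection. Then $R\times S^1$ is the complement in $S^3$ of a union of open solid tori.

Let $J_0$ be the blackboard $2$-parallel of $L$, inside a thin tubular neighborhood $V\subset R\times S^1$ of $L$. Its diagram has $4c$ crossings. Let $\delta_i\subset V$ be a short horizontal arc joining the two parallels of $L_i$, away from the crossings and from the arcs $\kappa_k$. Perform flat band moves on $J_0$ along all the $\delta_i$ and $\kappa_k$, and call the result $J$. Its diagram still has $4c$ crossings. Let $\epsilon_i$ be the arc dual to $\delta_i$, which spans the gap created by that band move.

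For a link $J'\subset R\times S^1$, let $Z(J')$ be the preimage of $R\times S^1$ in the double cover of $S^3$ branched along $J'$. An arc with ends on $J'$ lifts to a knot, which we denote by a tilde. Let $Z$ be the exterior of $\tilde\epsilon_1\cup\dots\cup\tilde\epsilon_m$ in $Z(J)$. By Corollary~\ref{cor:sub}, the next two claims prove the proposition.

\begin{claim}\label{claim:cover}
$\nu(Z)\leq4c+2m$.
\end{claim}

Suppose that $J'$ projects to a generic immersed curve in $R$. Near a point of $J'$ take coordinates $(u,v)$ on $R$ and $\theta$ along the fibers with $J'=\{v=\theta=0\}$. The cover is given by $v+i\theta=(x+iy)^2$. So the composition $Z(J')\to R\times S^1\to R$ is the indefinite fold $(u,x^2-y^2)$ there, and it is a submersion away from the branch set. Its fiber over a crossing is the double cover of a circle branched at two points, which is of type $\II^3$. Thus the composition is admissible, with one fiber of type $\II^3$ for each crossing and none of type $\II^2$.

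It remains to remove the knots $\tilde\epsilon_i$. Over a small rectangle around $\epsilon_i$, the manifold $Z(J)$ is a product $F\times[0,1]$. Here $F$ is a double cover of a vertical annulus containing $\epsilon_i$, branched at the ends of $\epsilon_i$. Put $e=\tilde\epsilon_i\subset F$. The region containing $\epsilon_i$ has the same checkerboard color as the outer region. So the vertical circle through the midpoint of $\epsilon_i$ has even linking number with $J$, and it lifts to two circles. Let $a\subset F$ be one of them. It meets $e$ once, so the Dehn twists satisfy $\tau_a\tau_e(a)=e$ up to isotopy.

Cut $F\times[0,1]$ at four successive levels and reglue by $\tau_a^{-1},\tau_e^{-1},\tau_e,\tau_a$. The composition is the identity, so the manifold is unchanged. The knot $\tilde\epsilon_i$ is now isotopic to the copy of $a$ at the middle level. The two twists along $e$ cover opposite half twists along $\epsilon_i$, so they are realized by adding two crossings to $J$. The two twists along $a$ are Dehn surgeries on two further copies of $a$. All three copies of $a$ are regular fiber components for the new branch set.

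Doing this for every $i$, we obtain a link $J'$ with $4c+2m$ crossings such that $Z$ is a Dehn filling of the exterior of $3m$ regular fiber components in $Z(J')$. This proves Claim~\ref{claim:cover}.

\begin{claim}\label{claim:recover}
$E(L)$ is diffeomorphic to a Dehn filling of $Z$.
\end{claim}

By the Montesinos trick \cite{Mon75}, a band move along an arc lifts to a Dehn surgery on the lifted knot, and the dual arc lifts to the dual knot. Hence $Z$ is obtained from $Z(J_0)$ by removing neighborhoods of the $\tilde\delta_i$ and performing surgery on the $\tilde\kappa_k$.

Every loop in $E(L)=S^3-\Int V$ has even linking number with $J_0$. So the double cover of $S^3$ branched along $J_0$ consists of two copies $E_+,E_-$ of $E(L)$, joined by $m$ copies of $T^2\times[0,1]$ lying over $V$. In the $i$-th of these, $\tilde\delta_i$ is parallel to the meridians on both sides.

We now change crossings in $E_-$ only. Choose a graph $\Theta'=U_1\cup\dots\cup U_m\cup\bigcup_k\kappa'_k$ near $D\times\{1\}$ with the same projection as $\Theta$, such that the $U_i$ are unknots in disjoint horizontal layers, descending as $i$ increases, and each $\kappa_k'$ is monotone in height. Then $U=\bigcup_iU_i$ is a trivial link.

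As in Turaev's theory of shadows \cite{Tur92}, there is a diffeomorphism $(x,\theta)\mapsto(x,\phi_x(\theta))$ of $R\times S^1$ taking $\Theta$ to $\Theta'$. Indeed, orientation-preserving diffeomorphisms of $S^1$ act transitively on ordered pairs of distinct points, so $\phi_x$ can be chosen near the crossings and the vertices. The diffeomorphisms taking one given point to another form a connected set, so the choice extends along the edges, and then over $R$.

We can therefore fill the boundary tori of $Z(J_0)$ so that its part in $E_+$ becomes $E(L)$ and its part in $E_-$ becomes $E(U)$. Remove neighborhoods of the $\tilde\delta_i$ and call the result $Y_0$. The link formed by $U$ and one meridian of each component is a split union of Hopf links, whose exterior is a connected sum of $m$ copies of $T^2\times[0,1]$. In $Y_0$ each summand is attached to $E(L)$ as a collar. Hence
\[ Y_0\cong E(L)\,\#\,(m-1)(S^2\times S^1). \]

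Let $Y_1$ be the result of the surgeries on the $\tilde\kappa_k\subset Y_0$. It is a Dehn filling of $Z$. Choose disjoint nested spheres $S_2,\dots,S_m\subset E(U)$, where $S_k$ encloses the layers of $U_k,\dots,U_m$. Then $S_k$ meets $\tilde\kappa_k$ once and misses $\tilde\kappa_l$ for $l<k$.

A regular neighborhood of $S_m\cup\tilde\kappa_m$ is a punctured $S^2\times S^1$, and the surgery on $\tilde\kappa_m$ turns it into a ball. The other spheres meet this neighborhood in disks, which we replace by disjoint disks in the ball. Repeating this with $k=m-1,\dots,2$, we find $Y_0\cong Y_1\#(m-1)(S^2\times S^1)$. Uniqueness of prime decompositions gives $Y_1\cong E(L)$. This proves Claim~\ref{claim:recover} and the proposition.
\end{proof}

For hyperbolic links in $S^3$, planarity gives a converse.

\begin{proposition}\label{prop:compare}
We have $\nu(Y)\leq6s(Y)$ for every $Y$. There is a constant $C_2$ such that $s(E(L))\leq C_2\,\nu(L)$ for every hyperbolic link $L\subset S^3$.
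\end{proposition}

\begin{proof}
The first inequality follows from Proposition~\ref{prop:crossing} and Corollary~\ref{cor:sub}. For the second, by Theorem~\ref{thm:main} it suffices to show that $s(N(\Gamma))\leq C_2n$ when $\Gamma\subset S^2$ has $n$ edges. We adapt the surgery diagrams used for shadows in \cite{CT08}.

Attach $2$-handles to a block along its six annuli. The result is $S^3$ minus four open balls, and the cocores form a fixed tangle with three ends on each boundary sphere. The blocks of $N(\Gamma)$ are glued according to the graph $G\subset S^2$ dual to the corner arcs, which is $4$-valent with $n$ vertices. So $N(\Gamma)$ is the exterior of a link in the double of the handlebody $H=\Nbd(G)\subset S^3$. Pushing each tangle into one half of the double, we place this link in $H$. It consists of a tangle from a fixed finite list in each $0$-handle, and a $3$-braid with at most three crossings in each $1$-handle.

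Since $G$ is planar, the double of $H$ is obtained from $S^3\supset H$ by $0$-surgery on small circles around the $n+1$ edges outside a maximal tree. Each circle adds six crossings. The total number of crossings is at most a constant times $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
(1) By geometrization, $E(L)$ is cut along spheres and tori into Seifert manifolds and hyperbolic manifolds $Y_i$, and $\sum_i\vol Y_i=\vtet\|E(L)\|$. Corollary~\ref{cor:sub}, Proposition~\ref{prop:compare} and Theorem~\ref{thm:CT} give
\[ \nu(L)\leq\sum_i\nu(Y_i)\leq6C_1\sum_i\vol(Y_i)^2\leq6C_1\vtet^2\|E(L)\|^2 . \]
The lower bound follows as in \cite{CT08} from Theorem~\ref{thm:general} (1), equation \eqref{eq:vol}, and the subadditivity of the Gromov norm under gluing along tori. The bound by the crossing number is Proposition~\ref{prop:crossing}.

(2) Take the knots $K_k$ of Proposition~\ref{prop:knots} below. Their Cheeger constants are bounded away from zero. By Theorem~\ref{thm:Lac}, $s(E(K_k))$ is at least a fixed positive multiple of $V_k^2$. By Proposition~\ref{prop:compare}, so is $\nu(K_k)$.
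\end{proof}

\begin{remark}
We do not obtain an explicit list when fibers of type $\II^2$ are also allowed. Proposition~\ref{prop:glue} and Claim~\ref{claim:filling} still reduce that problem, for given bounds on $|\II^2(f)|$ and $|\II^3(f)|$, to deciding which of finitely many singular pieces are link exteriors in $S^3$. However, the Appendix shows that the underlying graphs can then be expanders, so the planarity behind Theorem~\ref{thm:main} fails.
\end{remark}

\appendix

\section{Expanding hyperbolic knots}

Lackenby \cite{Lac10} asked whether hyperbolic link complements of unbounded volume can form an expanding family. In unpublished work, Lackenby and Souto constructed expanding triangulations of $S^3$, see \cite{AB18}, and we understand that they have also announced expanding knot complements. We claim no priority for the existence of such knots. We give a complete construction, which also controls their stable maps.

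\begin{proposition}\label{prop:knots}
There are hyperbolic knots $K_k\subset S^3$ with volumes $V_k\to\infty$ and $\inf_kh(E(K_k))>0$, such that $(S^3,K_k)$ has a stable map with at most $V_k/7$ fibers of type $\II^2$ and none of type $\II^3$.
\end{proposition}

We use the following facts about branched shadows. Let $X$ be a connected $4$-valent graph with $v$ vertices, carrying a system of oriented closed paths such that
\begin{itemize}
\item[(a)] each edge is traversed three times, not always in the same direction; and
\item[(b)] at each vertex, each of the six pairs of half-edges is traversed once.
\end{itemize}
The mapping cylinder $P$ of these paths is a branched simple polyhedron with singular set $X$. It thickens to an orientable $4$-dimensional $1$-handlebody $W_X$. The link $\partial P\subset\partial W_X$ runs over the $1$-handles as the paths run over the edges. Let $N_X$ be its exterior.

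By \cite[Proposition 3.33]{CT08}, $N_X$ is hyperbolic and is tiled by $2v$ regular ideal octahedra. Two adjacent octahedra correspond to each vertex, and the pairs at adjacent vertices share faces. In particular $\vol N_X>7v$. By \cite{IK17}, in the form stated in \cite[Theorem 2.2]{FK21}, every link with exterior $N_X$ has a stable map with $v$ fibers of type $\II^2$ and none of type $\II^3$.

\begin{proof}[Proof of Proposition~\ref{prop:knots}]
\emph{Step 1: a tower of graphs.} Let $G_0$ be the theta graph, with two edges directed one way and the third the other way. Its mod $2$ homology cover $G_2$ is the graph of the cube, with eigenvalues $\pm3,\pm1$. Let $G_1$ be an intermediate double cover. By Marcus--Spielman--Srivastava \cite[Section 5]{MSS15}, every simple bipartite cubic graph has a double cover whose new eigenvalues have absolute value at most $2\sqrt2$. So we get a tower of double covers $p:G_{i+1}\to G_i$ whose second largest eigenvalues are at most $2\sqrt2$. We lift the directions of the edges, and we let $G_{-1}$ be a point.

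Fix $k\geq2$. Let $H$ be the union of $G_{-1},\dots,G_k$ and of \emph{vertical} edges joining each vertex $y\notin G_{-1}$ to $p(y)$. The point $G_{-1}$ is $2$-valent, and we do not count it as a vertex.

For a set $A$ of vertices of $H$, let $e(A)$ be the number of edges leaving $A$, and put $n_i=|A\cap G_i|$. Passing to the complement if necessary, assume that $A$ contains at most half of the vertices of $G_k$. The eigenvalue bound gives $e(A)\geq\frac12(3-2\sqrt2)n_k\geq n_k/12$. For $i<k$, the difference $2n_i-n_{i+1}$ is at most the number of edges leaving $A$ between levels $i$ and $i+1$. Summing over $i$, we get $\sum_{i<k}n_i\leq n_k+e(A)$. So for every $A$,
\begin{equation}\label{eq:expand}
\min\{|A|,|A^c|\}\leq25\,e(A).
\end{equation}

\emph{Step 2: the paths.} For each edge $e$ of $G_i$, $0\leq i\leq k$, directed from $y$ to $y'$, let $\sigma_e$ be the closed path that runs along $e$, down to $p(y')$, backwards along $p(e)$, and up to $y$. We add the boundary curves of an oriented surface with spine $G_k$, and call them \emph{top paths}. Condition (a) holds on all edges of $H$, and (b) holds at the vertices of $G_k$. We make two modifications.

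First, consider a vertex of $G_l$ with $0\leq l<k$. It has three half-edges $a_0,a_1,a_2$ in $G_l$, where $a_0$ is directed differently from the other two. It has three vertical half-edges $b_0,b_1,b_2$, where $b_0$ points down. Exactly one strand joins $a_i$ to $b_j$, and whether it runs from $a_i$ to $b_j$ depends only on the parity of the number of zeros among $i,j$.

Replace the vertex by a triangle $w_0w_1w_2$, attaching $a_i$ and $b_i$ at $w_i$. For $i\neq j$, lead the strand joining $a_i$ and $b_j$ along the side $w_iw_j$. Add the triangle itself as a new path, with either orientation. The two old strands on each side run in opposite directions, so (a) and (b) hold here.

Second, suppose that there is more than one top path. Then some edge $e$ of $G_k$ carries two different top paths, running in opposite directions. Put a new vertex at the midpoint of $e$ and attach a loop there. Let $\sigma_e$ pass straight through. Cut the two top strands at the new vertex, and on each half of $e$ join them to each other by an arc running once around the loop. Add the loop itself as a new path, oriented so that (a) holds. Then (b) holds at the new vertex, and the two top paths have merged into one oriented path. Repeat this until one top path remains.

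Let $X$ be the resulting $4$-valent graph. Its number $v$ of vertices tends to infinity with $k$.

\emph{Step 3: the knot.} Attach $2$-handles to $W_X$, with arbitrary framings, along all components of $\partial P$ except the top one. For $e\subset G_k$, the handle of $\sigma_e$ is the only $2$-handle running over $e$ (or over a chosen half of $e$), and it does so once. Cancel these pairs of handles. Then cancel in the same way for $G_{k-1},\dots,G_0$, and finally for the triangles and the loops. The remaining graph is a tree, so the $4$-manifold is a ball.

The top component is therefore a knot $K_k\subset S^3$, and $E(K_k)$ is the Dehn filling of $N_X$ along the framings. The union of $K_k$ and the cores of the filling solid tori is a link with exterior $N_X$. So $(S^3,K_k)$ has a stable map with $v$ fibers of type $\II^2$ and none of type $\II^3$.

Truncate all the octahedra symmetrically by small horoballs of a fixed size, and let $N^0\subset N_X$ be the union of the truncated octahedra. By Thurston's hyperbolic Dehn filling theorem \cite{Thu80}, we can take the framings so large that the following hold.
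\begin{itemize}
\item $K_k$ is hyperbolic and $V_k>7v$.
\item $S^3-K_k$ contains a $2$-bilipschitz copy of $N^0$ whose complement consists of a horoball cusp and embedded metric tubes around closed geodesics.
\end{itemize}

\emph{Step 4: the Cheeger constant.} We pass from graphs to manifolds in the spirit of Brooks \cite{Bro86}. The symbol $\lesssim$ hides constants independent of $k$.

The dual graph of the tiling is divided into connected clusters of at most $8$ octahedra, one for each vertex of $H$, and adjacent vertices have adjacent clusters. A set of octahedra splits at most as many clusters as there are edges leaving it. So the dual graph satisfies \eqref{eq:expand} with another uniform constant.

Let $u$ be a smooth function on $N^0$. Let $u_O$ be its mean on a truncated octahedron $O$, and let $\bar u$ be a median of the numbers $u_O$. Applying the expansion inequality to level sets gives
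\[ \sum_O|u_O-\bar u|\lesssim\sum_{O,O'\text{ adjacent}}|u_O-u_{O'}| . \]
The Poincar\'e and trace inequalities on the fixed compact domain $O$ give
\[ \int_O|u-u_O|+\int_{\partial O}|u-u_O|\lesssim\int_O|\nabla u| . \]
Comparing on a common face, we get $|u_O-u_{O'}|\lesssim\int_{O\cup O'}|\nabla u|$ for adjacent $O$ and $O'$. Altogether,
\begin{equation}\label{eq:poincare}
\int_{N^0}|u-\bar u|+\int_{\partial N^0}|u-\bar u|\lesssim\int_{N^0}|\nabla u| .
\end{equation}
The same holds on the bilipschitz copy of $N^0$ in $S^3-K_k$.

Now let $u$ be a bounded smooth function on $S^3-K_k$, and let $\Omega$ be the cusp or one of the tubes. The area element $\omega(t)$ of the torus at distance $t$ from $\partial\Omega$ is proportional to $e^{-2t}$, or to $\sinh2(r-t)$ for a tube of radius $r$. In both cases $\omega'\leq-2\omega$. Integrating the derivative of $|u-\bar u|\,\omega$ along the normal geodesics gives
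\[ 2\int_\Omega|u-\bar u|\leq\int_{\partial\Omega}|u-\bar u|+\int_\Omega|\nabla u| . \]
With \eqref{eq:poincare} this yields $\int|u-\bar u|\lesssim\int|\nabla u|$ on all of $S^3-K_k$. Letting $u$ approximate the characteristic function of a domain $A$, we obtain $\min\{\vol A,\vol A^c\}\lesssim\operatorname{area}(\partial A)$. Thus $h(E(K_k))$ is bounded away from zero.
\end{proof}

\end{document}
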